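\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\EE}{\mathcal E}
\newcommand{\tors}{\mathrm{tors}}

\title{Torsion and divisibility in $K_2$ of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the analogue of Mazur's torsion theorem for $K_2$ of elliptic curves over $\Q$: modulo constants, exactly eighteen groups occur. We also show that in three of Boyd's families a given prime $\ell\geq5$ divides the symbol $\{y,z\}$ for only finitely many rational values of the parameter.
\end{abstract}

\section{Introduction}

\subsection{The rational factors}
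Consider the three families of elliptic curves $E_k$ given by the polynomials
\begin{equation}\label{eq:families}
\begin{gathered}
y^3+z^3+1-kyz,\qquad (1+y)(1+z)(y+z)-kyz,\\
y+y^{-1}+z+z^{-1}+k.
\end{gathered}
\end{equation}
Boyd \cite{Boyd} conjectured that, apart from a few small integers $k$, the Mahler measure of each polynomial equals $r_kL'(E_k,0)$ with $r_k\in\Q^\times$. Mellit \cite{Mellit} proved this in five cases of conductor $14$, where the factors are $1,2,6,7,10$. These values are not typical. Usually $r_k$ is the reciprocal of an integer. For the third family, a computation up to $k=250000$ found only the exceptions $k=3,5,8,12,16,32$ \cite{ABLR}; see also \cite{Rogers}.

The conjecture of Bloch and Kato \cite{BK} describes $1/r_k$ in the manner of a class number formula. Up to local factors it should be the order of a Tate--Shafarevich group divided by three numbers. One is the order of the largest subgroup of $E_k$ that is a product of groups $\mu_n$, and Mazur's theorem \cite{Mazur77} controls it. The other two are the order of the torsion in $K_2(E_k)/K_2(\Q)$ and the extent to which the symbol $\{y,z\}$ is divisible. These two are the subject of this paper.

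\subsection{Torsion}
Let $C$ be a smooth projective curve over a number field $F$, with an $F$-rational point. We write $K_2(C)$ for the subgroup of $K_2(F(C))$ on which all tame symbols vanish, and put
\[
T(C)=\bigl(K_2(C)/K_2(F)\bigr)_{\tors}.
\]

\begin{thm}\label{thm:main}
Let $E$ be an elliptic curve over $\Q$. Then $T(E)$ is one of the groups
\[
\Z/N\quad(1\leq N\leq12,\ N=14,15),\qquad \Z/2\times\Z/2N\quad(1\leq N\leq4).
\]
The group $\Z/11$ occurs for exactly one curve, $\Z/14$ for exactly two, and $\Z/15$ for exactly one. Each of the other fifteen groups occurs for infinitely many $j$-invariants.
\end{thm}

Thus we get Mazur's list together with the three groups $\Z/N$ for which $X_1(N)$ has genus one. The theorem has a consequence for the traces of Frobenius $a(p)$.

\begin{cor}\label{cor:katz}
Let $m\geq1$. There is an elliptic curve over $\Q$ such that $m$ divides $p^3-a(p)p+1$ for all but finitely many primes $p$ if and only if $m\leq16$ and $m\neq13$.
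\end{cor}

Over number fields we have the following.

\begin{thm}\label{thm:uniform}
If $C$ has genus $g$ and $[F:\Q]=d$, then
\[
|T(C)|\leq\bigl((4^d+1)(9^d+1)\bigr)^{2g}.
\]
If $g=1$, every prime dividing $|T(C)|$ is at most $12d+1$. This linear growth in $d$ cannot be improved.
\end{thm}

\subsection{Divisibility}
In each of the families (\ref{eq:families}) the tame symbols of $\{y,z\}$ are sixth roots of unity. So $\xi_k=6\{y,z\}$ lies in $K_2(E_k)$ whenever $E_k$ is smooth.

\begin{thm}\label{thm:div}
Let $\ell\geq5$ be a prime. In each of the three families there are only finitely many $k\in\Q$ for which $\xi_k$ is divisible by $\ell$ in $K_2(E_k)$ modulo torsion.
\end{thm}

\subsection{Remarks}
These results fall short of the main problem. We prove no new case of Boyd's conjectures, and we do not bound the rank of $K_2$ (see \cite{GHLL} for that question). The finite set in Theorem \ref{thm:div} depends on $\ell$, so even under the Bloch--Kato conjecture the theorem does not give the integrality of $1/r_k$.

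The description of $T(C)$ by torsion points is due to Suslin \cite{Suslin}. The same group appears as a Tor term in the work of Goncharov and Levin \cite{GL}. Once this description is known, the boundedness of $T(E)$ over $\Q$ follows from the isogeny theorem of Mazur and Kenku, or from Chou's classification of torsion over $\Q^{\mathrm{ab}}$ \cite{Chou}. Our contribution is the exact list. The local arguments behind Theorem \ref{thm:uniform} are those used for isogeny characters by Serre \cite{Serre} and Mazur \cite{Mazur78}.

Theorem \ref{thm:div} rests on a standard device: exceptional parameters lift to rational points on a covering of large genus. The prime $2$ in the third family has been studied by Dummigan, Golyshev, de Jeu and Kerr; see the account in \cite{ABLR}.

\section{Suslin's theorem for curves}
Let $G_F=\mathrm{Gal}(\Qb/F)$, let $\chi$ be the cyclotomic character, and let $J$ be the Jacobian of $C$. Put
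\[
W(C)=\{P\in J(\Qb)_{\tors}:\ \sigma P=\chi(\sigma)^{-1}P\ \text{for all }\sigma\in G_F\}.
\]
Write $L=\Qb(C)$ and recall that $K_2(\Qb)=0$. We use two theorems of Suslin \cite{Suslin}; for the second see also \cite{Kahn93}.
\begin{enumerate}
\item[(i)] If $\zeta$ is a primitive $n$-th root of unity, the map $f\mapsto\{\zeta,f\}$ is an isomorphism from $L^\times/L^{\times n}$ onto the $n$-torsion of $K_2(L)$.
\item[(ii)] The map $K_2(F(C))/K_2(F)\to K_2(L)^{G_F}$ is an isomorphism.
\end{enumerate}

\begin{prop}\label{prop:suslin}
For every $n$ we have $T(C)[n]\cong W(C)[n]$.
\end{prop}
\begin{proof}
Vanishing of tame symbols can be tested over $\Qb$. Hence (ii) identifies $K_2(C)/K_2(F)$ with $K_2(C_{\Qb})^{G_F}$. The tame symbols of $\{\zeta,f\}$ vanish exactly when $(f)=nD$ for a divisor $D$. By (i), sending $\{\zeta,f\}$ to the class of $D$ identifies $K_2(C_{\Qb})[n]$ with $J[n]$. Finally $\sigma\{\zeta,f\}=\chi(\sigma)\{\zeta,\sigma f\}$, so the invariants correspond to $W(C)[n]$.
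\end{proof}

In the next section we show that $W(C)$ is finite. It follows that $T(C)\cong W(C)$, and from then on we work with $W$.

\section{Local conditions}

\subsection{Curves over number fields}
We prove Theorem \ref{thm:uniform}. Let $v$ be a place of $F$ above $p$, with residue field of order $q\leq p^d$. Choose $\sigma$ in the decomposition group lifting the Frobenius automorphism. By Grothendieck \cite[Exp.~IX, \S4]{SGA7}, the characteristic polynomial of $\sigma$ on $T_\ell J$ has integer coefficients independent of $\ell\neq p$, and its roots have absolute value $1$, $\sqrt q$ or $q$. Therefore $\det(q\sigma-1)$ is a non-zero integer of absolute value at most $(q^2+1)^{2g}$.

For $\ell\neq p$ the $\ell$-part of $W(C)$ lies in the kernel of $q\sigma-1$ on $J[\ell^\infty]$. The order of this kernel is the $\ell$-part of the determinant. Taking $p=2$ and $p=3$ gives the first assertion.

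Now let $C=E$ be an elliptic curve, and let $P\in W(E)$ have prime order $\ell\geq5$. Choose $v\mid\ell$. The curve becomes semistable over an extension $K/F_v$ of absolute ramification index $e\leq6d$. Let $\theta$ be the fundamental character of level one of the inertia group of $K$. It has order $\ell-1$, and $\chi\equiv\theta^e$ modulo $\ell$. Inertia acts on $\langle P\rangle$ by $\theta^a$ with $0\leq a\leq e$. For good reduction this is Raynaud's theorem on finite flat group schemes \cite{Raynaud}, and for multiplicative reduction the Tate curve gives $a\in\{0,e\}$. Since $\theta^a=\theta^{-e}$, the number $\ell-1$ divides $a+e$. As $0<a+e\leq12d$, we get $\ell\leq12d+1$.

For the last assertion take $E:y^2=x^3-x$ and $\ell\equiv1\pmod4$. Over $\Q(i)$ the curve has a stable subgroup of order $\ell$; call its character $\lambda$. The field cut out by $\lambda\chi$ has degree $d\leq2(\ell-1)$ over $\Q$, and over this field the subgroup lies in $W(E)$. This proves Theorem \ref{thm:uniform}.

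\subsection{Elliptic curves over $\Q$}
Let $E$ be defined over $\Q$, and let $w_p$ be the order of the prime-to-$p$ part of $W(E)$.

\begin{prop}\label{prop:local}
The number $w_p$ satisfies the following conditions.
\begin{itemize}
\item If the reduction at $p$ is good, $w_p$ divides $p^3-a(p)p+1$.
\item If it is multiplicative and $\epsilon=a(p)$, then $w_p$ divides $(p^2-\epsilon)(p-\epsilon)$.
\item If it is additive, $w_p\leq4$.
\end{itemize}
\end{prop}
\begin{proof}
The prime-to-$p$ part of $W(E)$ lies in $E(\Q_p^{\mathrm{nr}})$ and is killed by $p\varphi-1$, where $\varphi$ is the Frobenius.

In the first case it injects into the kernel of the endomorphism $p\varphi-1$ of the reduced curve. This endomorphism has degree $p^3-a(p)p+1$.

In the second case we use the Tate uniformization. The valuation maps our group onto a cyclic group on which $\varphi$ acts by $\epsilon$. The kernel is a cyclic group of roots of unity on which $\varphi$ acts by $\epsilon p$. These two groups are killed by $\epsilon p-1$ and $\epsilon p^2-1$ respectively.

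In the third case our group injects into the group of components of the N\'eron model, which has order at most $4$.
\end{proof}

By Hasse's bound, either $w_p\leq4$ or $w_p$ divides a number in the corresponding row of the following table.
\begin{center}
\begin{tabular}{cll}
$p$ & good reduction & multiplicative reduction\\
$2$ & $5,7,9,11,13$ & $3,15$\\
$3$ & $19,22,25,28,31,34,37$ & $16,40$\\
$5$ & $106,111,116,121,126,131,136,141,146$ & $96,156$
\end{tabular}
\end{center}

\section{Search for torsion}\label{sec:search}
In this section we show that $W=W(E)$ belongs to the list of Theorem \ref{thm:main}.

\subsection{General remarks}\label{subs:general}
\begin{enumerate}
\item[(a)] Complex conjugation acts on $W$ by $-1$ and has determinant $-1$ on $E[n]$. So $E[n]\subset W$ forces $n\leq2$. Hence $W$ is cyclic or of the form $\Z/2\times\Z/2N$.
\item[(b)] Let $Z\subset E$ be a Galois-stable cyclic subgroup of order $N$, with character $\lambda$. By the Weil pairing, the subgroup $E[N]/Z$ of $E/Z$ has character $\chi\lambda^{-1}$. In particular this construction exchanges $\chi^{-1}$ and $\chi^2$.
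\item[(c)] Every subgroup of $W$ is Galois-stable. Suppose that $W$ contains $\langle Q\rangle\times\langle P\rangle\cong\Z/2\times\Z/2N$. Then $E/\langle Q\rangle\to E\to E/\langle P\rangle$ is a rational cyclic isogeny of degree $4N$.
\item[(d)] (Mazur \cite{Mazur78}, Kenku \cite{Kenku}.) The degree $N$ of a cyclic isogeny over $\Q$ satisfies $N\leq19$ or $N\in\{21,25,27,37,43,67,163\}$. For $N=11,14,15,21$ the curve $X_0(N)$ has $3,2,4,4$ non-cuspidal rational points respectively, and none of them has $j=0$ or $1728$.
\end{enumerate}

\subsection{The primes $2$, $3$ and $5$}
Write $|W|=2^em$ with $m$ odd. The row $p=2$ of the table gives $m\leq15$. The row $p=3$ gives $m\neq13$ and $e\leq4$. In the row $p=5$ the only multiple of $11$ is $121$, and the only multiple of $7$ or of $9$ is $126$. So $e=0$ if $m=11$, and $e\leq1$ if $m=7$ or $9$.

By (d) there are no rational cyclic isogenies of degree $20$, $24$ or $30$. Together with (a) and (c) this shows that $e\leq2$ if $m=3$, that $e\leq1$ if $m=5$, and that $e=0$ if $m=15$.

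What remains is the list of Theorem \ref{thm:main} and two more groups, $\Z/18$ and $\Z/16$.

\subsection{Order $18$}
If $m=9$, the table shows that $E$ has good reduction at $2$ with $a(2)=0$. The reduction is then supersingular, so in a minimal Weierstrass equation $a_1$ is even and $a_3$ is odd. The abscissae of the points of order $2$ are the roots of
\[
4x^3+(a_1^2+4a_2)x^2+(2a_1a_3+4a_4)x+(a_3^2+4a_6).
\]
By the Newton polygon all three roots have $2$-adic valuation $-2/3$. Hence $W[2]=E(\Q)[2]=0$, and $\Z/18$ does not occur.

\subsection{Order $16$}
Suppose that $W$ contains a point of order $16$. By (b) an isogenous curve $E'$ has a point $P'$ of order $16$ with character $\chi^2$. Modulo $16$ this character takes the values $1$ and $9$, and it cuts out $\Q(\sqrt2)$. So $(E',P')$ is a point of $X_1(16)(\Q(\sqrt2))$ whose conjugate is its image under the diamond operator $\langle9\rangle$. It is not fixed by $\langle9\rangle$, because no automorphism of an elliptic curve multiplies a point of order $16$ by $9$.

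The curve $X_1(16)$ has the equation \cite{KN}
\[
y^2=x(x^2+1)(x^2+2x-1).
\]
Its quotient by $\langle9\rangle$ is the modular curve of $\Gamma_0(16)\cap\Gamma_1(8)$. This group is conjugate to $\Gamma_1(8)\cap\Gamma(2)$, which has genus zero. So $\langle9\rangle$ is the hyperelliptic involution, and our point has $x\in\Q$ and $y\in\sqrt2\,\Q^\times$. Writing $x=u/v$ in lowest terms we obtain
\[
2w^2=uv(u^2+v^2)(u^2+2uv-v^2)
\]
with a non-zero integer $w$.

If $u$ and $v$ are both odd, the right hand side has $2$-adic valuation $2$, which is impossible. Otherwise the last two factors are odd and the four factors are pairwise coprime. Then $u^2+v^2$ is a square, and $\{|u|,|v|\}=\{a^2,2b^2\}$ with $ab\neq0$. This gives a right triangle with integer sides and area $(ab)^2$, contrary to Fermat's theorem on right triangles. So $\Z/16$ does not occur.

\section{Families of elliptic curves}\label{sec:families}
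We now realize each group $H$ of Mazur's list.

\subsection{Exponent at most $2$}
Take any curve with $E(\Q)[2]\cong H$ and twist it by $\Q(\sqrt p)$, where $p>11$ is a prime of good reduction. By Section \ref{sec:search} the group $W$ of the twist has order prime to $p$, so inertia at $p$ acts trivially on it. But some element of inertia acts by $-1$ on all torsion of order prime to $p$. Hence $W=W[2]\cong H$.

\subsection{Exponent at least $3$}
Here $H=\Z/n\times\Z/m$ with $m\in\{1,2\}$, $m\mid n$ and $n\geq3$. Let $G_\Q$ act on $H$ by $\chi^{-1}$. Let $Y/\Q$ classify elliptic curves with $j\neq0,1728$ together with an embedding of this Galois module. Such pairs have no automorphisms, so $Y$ carries a universal curve $\EE$. Over $\mathbb C$ the curve $Y$ is an open part of the modular curve of $\Gamma_H$, the subgroup of $SL_2(\Z)$ fixing $\frac1n\Z/\Z\times\frac1m\Z/\Z$ pointwise. For the groups of Mazur's list this curve has genus zero.

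The smooth completion of $Y$ has a rational point. Indeed, the Tate curve with parameter $q^m$ over $\Q((q))$ contains $\mu_n\times\Z/m$, and there are three cases.
\begin{itemize}
\item If $n\mid24$, then $\chi\equiv\chi^{-1}$ modulo $n$. The Tate curve gives a rational cusp.
\item If $n=5$ or $10$, its twist by $\Q(\sqrt5)$ gives a rational cusp, since the character of $\Q(\sqrt5)$ is $\chi^2$ modulo $5$.
\item If $n=7$ or $9$, then $\chi\equiv\chi^{-1}$ over the cubic subfield of $\Q(\mu_n)$. A conic with a point over a cubic field has a rational point.
\end{itemize}
Therefore $Y$ is an open subset of $\PP^1$.

Let $M$ be an integer killing all eighteen groups. By Hilbert's irreducibility theorem there are infinitely many $t\in Y(\Q)$ for which the Galois image on $\EE_t[M]$ is the same as on the generic fibre. This image contains the reduction of $\Gamma_H$, on which $\chi=\det$ is trivial. So every point of $W(\EE_t)$ is fixed by the matrices $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ of $\Gamma_H$. Their common fixed points form exactly $H$. Thus $W(\EE_t)\cong H$.

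\section{The four sporadic curves}
Let $N\in\{11,14,15\}$. By Section \ref{sec:search}, $W\cong\Z/N$ as soon as $E$ has a cyclic subgroup of order $N$ with character $\chi^{-1}$. By (d), a non-cuspidal rational point of $X_0(N)$ determines the curve and the character of the subgroup up to a common quadratic twist. So each such point contributes at most one curve.

\subsection{Conductor $121$}
The curve $y^2+xy+y=x^3+x^2-30x-76$ has discriminant $-11^2$. Its invariant $j=-11\cdot131^3$ belongs to one of the three points of $X_0(11)$. The character $\lambda$ of its subgroup of order $11$ is unramified outside $11$, hence is a power of $\chi$. Counting points gives $a(2)=-1$, so $\lambda(\mathrm{Frob}_2)$ is a root of
\[
X^2+X+2\equiv(X-2^2)(X-2^{-1})\pmod{11}.
\]
Since $2$ is a primitive root modulo $11$, we have $\lambda=\chi^2$ or $\chi^{-1}$. By (b), this curve or its quotient has $W\cong\Z/11$.

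The characters $\chi^2$ and $\chi^{-1}$ do not differ by a quadratic character. So we have found two points of $X_0(11)$, exchanged by the Atkin--Lehner involution, and only one of them contributes. The third point is fixed by the involution, so by (b) it cannot have character $\chi^{-1}$. There is exactly one curve.

\subsection{Conductor $49$}
The curve $y^2+xy=x^3-x^2-2x-1$ has discriminant $-7^3$, the point $(2,-1)$ of order $2$, and complex multiplication by $\Q(\sqrt{-7})$. The kernel of $\sqrt{-7}$ is Galois-stable. As before, its character is a power $\chi^i$. Here $a(2)=1$ and $X^2-X+2\equiv(X-4)^2$ modulo $7$, so $i\equiv2$ or $-1$ modulo $6$. By (b), this curve or its $7$-isogenous curve has $W\cong\Z/14$.

Dividing by the point of order $2$ gives a second curve with the same property. The two are not isomorphic, since an elliptic curve over $\Q$ has no rational endomorphism of degree $2$. By (d) there are no others.

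\subsection{Conductor $50$}
On the curve $y^2+xy+y=x^3+x^2-3x+1$ the point $(1,0)$ has order $5$, and the points $\bigl(0,\frac{-1\pm\sqrt5}2\bigr)$ have order $3$. Its twist by $\Q(\sqrt5)$ therefore has a subgroup of order $15$ with character $(1,\chi_5^2)$, where $\chi_n$ denotes $\chi$ modulo $n$. Applying (b) at $3$, at $5$, or at both, we get the four characters
\[
(1,\chi_5^2),\qquad(\chi_3,\chi_5^2),\qquad(1,\chi_5^{-1}),\qquad(\chi_3,\chi_5^{-1}).
\]
No two of them differ by a character with values in $\{\pm1\}\subset(\Z/15)^\times$. So they account for all four points of $X_0(15)$. The last one equals $\chi^{-1}$, and there is exactly one curve. This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:katz}}
The orders of the eighteen groups are the integers $m\leq16$ other than $13$. Each of them has the required property by Proposition \ref{prop:local}.

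For the converse we use a theorem of Katz \cite[Theorem 1]{Katz}. Let a compact group $G$ act on a two-dimensional $\Q_\ell$-vector space, and suppose that $\det(1-g)\equiv0\pmod{\ell^n}$ for all $g\in G$. Then there are stable lattices $\Lambda'\subset\Lambda$ such that $\Lambda/\Lambda'$ has order $\ell^n$ and trivial action.

The number $p^3-a(p)p+1$ is $\det(1-\mathrm{Frob}_p)$ on $V_\ell E(1)$. By Chebotarev's theorem, Katz's hypothesis holds for every prime power $\ell^n$ exactly dividing $m$. Choose an isogenous curve $E'$ with $T_\ell E'(1)\cong\Lambda'$ for each of these primes. Then $m$ divides $|W(E')|$, and the corollary follows from Theorem \ref{thm:main}.

\section{Divisibility in Boyd's families}
We prove Theorem \ref{thm:div}. Fix one of the families (\ref{eq:families}) and a prime $\ell\geq5$. Let $\pi:X\to U\subset\PP^1$ be the smooth part of the elliptic surface. Its function field is $\Q(y,z)$. In each case there are four singular fibres over $\Qb$, and there is a rational torsion section (see \cite{Beauville}):
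\begin{center}
\begin{tabular}{cccc}
family & singular values of $k$ & fibres & order of the section\\
first & $k^3=27,\ \infty$ & $I_3,I_3,I_3,I_3$ & $3$\\
second & $8,\ -1,\ 0,\ \infty$ & $I_1,I_2,I_3,I_6$ & $6$\\
third & $4,\ -4,\ 0,\ \infty$ & $I_1,I_1,I_2,I_8$ & $4$
\end{tabular}
\end{center}

\subsection{The covering}
The symbol $6\{y,z\}$ lies in $H^0(X,\mathcal K_2)$. For a smooth variety this is the motivic cohomology group $H^2(X,\Z(2))$. It therefore has a class map to $H^2_{\text{\'et}}(X,\mu_\ell^{\otimes2})$ that commutes with pullback (see \cite{Kahn96}).

The involution $[-1]$ acts on $R^i\pi_*\mu_\ell^{\otimes2}$ by $(-1)^i$. Hence the minus part of $H^2_{\text{\'et}}(X,\mu_\ell^{\otimes2})$ is $H^1(U,X[\ell](1))$, and the same holds on each fibre. The minus part of the class of our symbol defines a torsor $Y_\ell\to U$ over $\Q$, finite \'etale of degree $\ell^2$.

Suppose that $\xi_k$ is divisible by $\ell$ modulo torsion. If $\ell$ divides $|T(E_k)|$, then $E_k$ has a rational cyclic isogeny of degree $3\ell$ or $4\ell$. By (d) of Section \ref{subs:general} this happens for only finitely many $k$. Otherwise
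\[
\xi_k\in\ell K_2(E_k)+K_2(\Q).
\]
The classes coming from $K_2(\Q)$ lie in the plus part, so the torsor is trivial at $k$. In other words, $k$ lifts to a rational point of $Y_\ell$. By Faltings' theorem \cite{Faltings} it is now enough to prove the following.

\begin{prop}\label{prop:genus}
The curve $Y_\ell$ is geometrically connected, and its genus is at least $2$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:genus}}
We work over $\Qb$ and put $V=\F_\ell^2$.

\emph{The monodromy on $X[\ell]$ is $SL_2(\F_\ell)$.} It is generated by the four local monodromies. These are non-trivial transvections, because $\ell$ divides none of the indices of the fibres $I_n$. Suppose they all fixed the same line. Then the base would map onto $X_1(\ell)$, and above a cusp of width $\ell$ there would be a fibre $I_n$ with $\ell\mid n$. So two of the transvections fix different lines, and these two generate $SL_2(\F_\ell)$.

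\emph{The torsor is non-trivial.} Since $U$ is affine, the plus part of $H^2_{\text{\'et}}(X_{\Qb},\mu_\ell^{\otimes2})$ is spanned by the class of the zero section. This class vanishes at the generic point. On the other hand the Galois symbol of $6\{y,z\}$ is non-zero over $\Qb(y,z)$, since its iterated residue at $y=0$, $z=0$ is $\pm6$. So the minus part of our class is non-zero.

\emph{Connectedness.} The monodromy group $G$ of $Y_\ell$ lies in $V\rtimes SL_2(\F_\ell)$ and maps onto $SL_2(\F_\ell)$. Thus $G\cap V$ is $0$ or $V$. In the first case the torsor would come from $H^1(SL_2(\F_\ell),V)$. That group vanishes, because the central element $-1$ acts on $V$ by $-1$. Hence $G\supset V$, and $G$ is transitive on the fibre.

\emph{The genus.} Each of the four local monodromies is an affine map of $V$ whose linear part is a non-trivial transvection. It has order $\ell$ and at most $\ell$ fixed points, so it has at least $\ell-1$ cycles of length $\ell$. By the Riemann--Hurwitz formula,
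\[
2g(Y_\ell)-2\geq-2\ell^2+4(\ell-1)^2\geq14.
\]
This proves the proposition, and with it Theorem \ref{thm:div}.

\begin{thebibliography}{99}

\bibitem{ABLR} A. Alfarano, P. Bianucci, M. N. Lal\'in, B. Ringeling, \emph{Machine learning the arithmetic of Boyd's Mahler measure conjectures}, arXiv:2608.00615.

\bibitem{Beauville} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982), 657--660.

\bibitem{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem{Boyd} D. W. Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. 7 (1998), 37--82.

\bibitem{Chou} M. Chou, \emph{Torsion of rational elliptic curves over the maximal abelian extension of $\Q$}, arXiv:1711.00412.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

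\bibitem{GL} A. B. Goncharov, A. M. Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. 132 (1998), 393--432.

\bibitem{GHLL} A. Graham, A. Horawa, P. Lack, Z. Luo, \emph{Classes in $K_2$ of universal elliptic curves}, arXiv:2612.27556.

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Kahn93} B. Kahn, \emph{Descente galoisienne et $K_2$ des corps de nombres}, $K$-Theory 7 (1993), 55--100.

\bibitem{Kahn96} B. Kahn, \emph{Applications of weight-two motivic cohomology}, Doc. Math. 1 (1996), 395--416.

\bibitem{KN} S. Kamienny, F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012), 291--305.

\bibitem{Katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. 62 (1981), 481--502.

\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982), 199--202.

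\bibitem{Mazur77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{Mazur78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem{Mellit} A. Mellit, \emph{Elliptic dilogarithms and parallel lines}, J. Number Theory 204 (2019), 1--24.

\bibitem{Raynaud} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{Rogers} M. Rogers, \emph{Predicting the rational numbers in Beilinson's conjecture for elliptic curves}, arXiv:2612.29574.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{Suslin} A. A. Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory 1 (1987), 5--29.

\end{thebibliography}

\end{document}
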